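\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,esint,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Parabolic equations with degenerate coefficients]{A short proof of the $W^1_p$ estimate for divergence form parabolic equations with degenerate coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Phan--Tran theorem on wellposedness in weighted Sobolev spaces for parabolic equations on a half space whose diffusion matrix is $x_d$ times a uniformly elliptic matrix. The original statement measures the oscillation of the coefficients on Euclidean cylinders, and we show that in this form it is false. We prove it, for all $1<p<\infty$, with the intrinsic cylinders later adopted by Dong, Phan and Tran, and with no regularity assumption on the zeroth-order coefficient. The degenerate boundary is handled by a single energy inequality. No boundary regularity theory is needed.
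\end{abstract}

\maketitle

\section{Introduction}

\subsection{Settings}
Fix $d\ge1$, $T\in(-\infty,\infty]$ and $\nu\in(0,1)$. Put $\Omega_T=(-\infty,T)\times\bR^d_+$, where $\bR^d_+=\{x_d>0\}$. The coefficients $a=(a_{ij})$ and $c_0$ are real measurable functions of $z=(t,x)\in\Omega_T$ with
\begin{equation}\label{elli}
\nu|\xi|^2\le a_{ij}\xi_i\xi_j\quad(\xi\in\bR^d),\qquad |a_{ij}|\le\nu^{-1},\qquad \nu\le c_0\le\nu^{-1}.
\end{equation}
The matrix $a$ need not be symmetric. For $\lambda>0$ we consider
\begin{equation}\label{eqn}
\left\{
\begin{aligned}
u_t+\lambda c_0u-x_dD_i(a_{ij}D_ju-F_i)&=\sqrt\lambda\,f&&\text{in }\Omega_T,\\
u&=0&&\text{on }\{x_d=0\}.
\end{aligned}\right.
\end{equation}
The main theorem of Phan and Tran \cite[Theorem 2.4]{PT} asserts that, if the coefficients have small partial mean oscillation and $\lambda$ is large, then \eqref{eqn} is uniquely solvable and
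\begin{equation}\label{est}
\|Du\|_p+\sqrt\lambda\,\|x_d^{-1/2}u\|_p\le N\big(\|F\|_p+\|x_d^{-1/2}f\|_p\big),\qquad 1<p<\infty.
\end{equation}

That statement needs one correction. In \cite{PT} the oscillation is measured on cylinders of duration $\rho$ and radius $\rho$. At a height $x_d>\rho$, however, the equation diffuses over the distance $\sqrt{\rho x_d}$ in time $\rho$. Proposition \ref{false} shows that \emph{with the cylinders of \cite{PT}, the estimate \eqref{est} is false}. In the sequel \cite{DPT}, Dong, Phan and Tran use the radius $\sqrt{\rho\max\{\rho,x_d\}}$ instead.

With this radius we prove the whole theorem: existence, uniqueness and \eqref{est}, for every $p$ and with the same dependence of the constants (Theorem \ref{main}). We also show that for $p\ge2$ the bound on the second term in \eqref{est} holds for $L_2$-solutions under the hypothesis exactly as printed in \cite{PT} (Theorem \ref{zero}).

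\subsection{Relevant literature and ideas of the proof}
The argument of \cite{PT} starts from coefficients depending only on $x_d$. It bounds all tangential derivatives of solutions of the homogeneous equation and deduces a boundary Lipschitz estimate. A real variable argument is then applied twice. A partition of unity in time, the method of continuity, and a separate decay argument for $p<2$ complete it. The proof in \cite{DPT} uses a bootstrap for boundary H\"older estimates, and the Fefferman--Stein theorem on a specially constructed space of homogeneous type. It also covers the degeneracies $x_d^\alpha$ with $0<\alpha<2$, Muckenhoupt weights and systems, which we do not treat. See \cite{FP} for related equations, again studied through Lipschitz estimates.

Our proof rests on the following observation. If $a=a(x_d)$, then $h=\int_0^{x_d}ds/a_{dd}(s)$ solves both $\Div(aDh)=0$ and $\Div(a^{\top}Dh)=0$. When the equation is tested with $h|u/h|^{p-2}(u/h)$, the terms without a sign therefore cancel, and Hardy's inequality bounds $u/x_d$ in $L_p$. For variable coefficients the same inequality absorbs the freezing error, by Sobolev's inequality. Once $u$ is controlled, $Du$ has to be estimated only on cylinders that stay away from the boundary. There the equation is uniformly parabolic.

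Apart from textbook facts, we quote one result: the interior $W^1_p$ estimate for uniformly parabolic equations, from the theory of Dong and Kim \cite{DK} (Theorem \ref{interior} below). It involves no boundary, weight or degeneracy. The papers \cite{PT,DPT} also import interior estimates from this theory, for coefficients depending on $x_d$ only. We use no result of \cite{PT,DPT}.

Several ingredients have precedents. The plan of estimating $u$ by a power test function and Hardy's inequality, and then $Du$ by localization, goes back to Krylov \cite{Kr}. The closest implementation is that of Dong and Ryu \cite{DR} for the degeneracy $x_d^2$. They also perturb compactly supported solutions first and patch them afterwards. Division by a positive solution is the classical ground state substitution. The case $p=2$, $h=x_d$ of our test function appears in \cite[Lemma 4.3]{PT}, and the primitive of $1/a_{dd}$ serves as a change of variables in \cite{DK10}. Truncating powers and absorbing by Sobolev's inequality is the device of Brezis and Kato \cite{BK}. Our slowly varying cut-off functions are modelled on those of Kim and Krylov \cite{KK}. The counterexample is a rescaling of Meyers' example \cite{Me}.

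\medskip
Section \ref{sec2} contains the statements, and Section \ref{sec3} the $L_2$ theory. We estimate $u$ in Section \ref{sec4}. In Section \ref{sec5} we estimate $Du$ and prove Theorem \ref{main}. The counterexample is in Appendix \ref{app}.

\section{Functional spaces and main results}\label{sec2}

\subsection{Functional spaces and weak solutions}
From now on $y=x_d$, $z'=(t,x_1,\dots,x_{d-1})\in\bR^d$ and $\nabla=(\partial_t,D)$. We write $\|\cdot\|_p$ for the $L_p$ norm over the whole domain, and $p'=p/(p-1)$. The letter $N$ denotes positive constants depending only on $d,\nu,p$.

Let $\sW^1_p$ be the closure of $C_0^\infty(\bR^d_+)$ in the norm $\|Du\|_p+\|y^{-1/2}u\|_p$, and let $X_p=X_p(\Omega_T)=L_p((-\infty,T);\sW^1_p)$.

Fix $\chi\in C_0^\infty(\bR^{d+1})$ with $0\le\chi\le1$ and $\chi=1$ near the origin. The functions $\chi_n(z)=\chi(z/n)(1-\chi(0,ny))$ belong to $C_0^\infty(\Omega_\infty)$ and satisfy $y|\nabla\chi_n|\le N$. On each compact subset of $\Omega_\infty$ they equal $1$ for large $n$. We have
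\begin{equation}\label{char}
u\in X_p\iff Du,\ y^{-1/2}u,\ y^{-1}u\in L_p(\Omega_T).
\end{equation}
Indeed, one direction is Hardy's inequality $\|u/y\|_p\le p'\|D_du\|_p$. For the other, multiply $u$ by $\chi_n$ and mollify.

\begin{definition}
Let $F,\,y^{-1/2}f\in L_p(\Omega_T)$. A function $u\in X_p$ is a \emph{weak solution} of \eqref{eqn} if, for every $\varphi\in C_0^\infty(\Omega_T)$,
\[
\int_{\Omega_T}\big[y^{-1}(-u\varphi_t+\lambda c_0u\varphi)+(aDu-F)\cdot D\varphi\big]\,dz=\sqrt\lambda\int_{\Omega_T}y^{-1}f\varphi\,dz.
\]
\end{definition}

The space $\mathscr H^1_p$ of \cite{PT} requires in addition that $u_t=y\Div F_1+f_1$ with $F_1,\,y^{-1/2}f_1\in L_p$. The equation supplies such a representation, so the two notions of solution coincide.

\subsection{Oscillation of the coefficients and main results}
For $\rho>0$ and $z_0=(t_0,x_0)\in\overline\Omega_T$ with $y_0=x_{0d}$, let
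\begin{equation}\label{cyl}
Q_\rho(z_0)=(t_0-\rho,t_0)\times\big(B_r(x_0)\cap\bR^d_+\big),\qquad r=\sqrt{\rho\max\{\rho,y_0\}}.
\end{equation}
These are the cylinders of \cite{DPT} with $\alpha=1$. When $y_0\le\rho$ they are also those of \cite{PT}. For a set $E$ of finite positive measure, put
\[
\omega(a,E)=\inf_{\bar a}\fint_E|a(z)-\bar a(y)|\,dz.
\]
Here $|\cdot|$ is the Euclidean norm, and $\bar a$ runs over all measurable matrix functions of one variable. The matrices satisfying \eqref{elli} form a compact convex set $\cA$, and projecting $\bar a$ onto $\cA$ does not increase $|a-\bar a|$. So we may always take $\bar a$ with values in $\cA$.

\begin{theorem}\label{main}
Let $p\in(1,\infty)$. There are $\gamma,\lambda_0,N>0$, depending only on $d,\nu,p$, with the following property. Assume \eqref{elli} and, for some $\rho_0>0$,
\begin{equation}\label{bmo}
\omega(a,Q_\rho(z_0))\le\gamma\qquad\text{for all }\rho\in(0,\rho_0),\ z_0\in\overline\Omega_T.
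\end{equation}
If $\lambda\ge\lambda_0\rho_0^{-1}$ and $F,\,y^{-1/2}f\in L_p(\Omega_T)$, then \eqref{eqn} has a unique weak solution $u\in X_p$, and \eqref{est} holds.
\end{theorem}

The estimate of $u$ itself needs only the cylinders centered on the boundary.

\begin{theorem}\label{zero}
Let $p\in[2,\infty)$. There are $\gamma,\lambda_0,N>0$, depending only on $d,\nu,p$, with the following property. Assume \eqref{elli}, and assume \eqref{bmo} only for $y_0=0$. If $\lambda\ge\lambda_0\rho_0^{-1}$ and $F,\,y^{-1/2}f\in L_2\cap L_p$, then the weak solution $u\in X_2$ of \eqref{eqn} satisfies
\[
\|y^{-1}u\|_p+\sqrt\lambda\,\|y^{-1/2}u\|_p\le N\big(\|F\|_p+\|y^{-1/2}f\|_p\big).
\]
\end{theorem}

\begin{proposition}\label{false}
Let $d=2$, $\nu=1/4$ and $c_0=1$. For any $\gamma,\lambda,K>0$ there are a smooth symmetric matrix $a=a(x)$ satisfying \eqref{elli} and $|Da|\le\gamma$, and functions $u,F,f\in C_0^\infty(\Omega_T)$ satisfying \eqref{eqn}, such that
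\[
\|Du\|_4>K\big(\|F\|_4+\|y^{-1/2}f\|_4\big).
\]
\end{proposition}

\begin{remark}
We compare these statements with \cite[Theorem 2.4]{PT}. Its hypothesis bounds a quantity $a^\#_\rho(z_0)$, computed on the cylinders with $r=\rho$.
\begin{itemize}
\item[(i)] The matrix in Proposition \ref{false} has $a^\#_\rho\le2\gamma$ for all $\rho<1$. So that theorem fails as printed, with $\rho_0=1$. The step affected is \cite[Lemma 4.7]{PT}, which treats the equation as uniformly parabolic without an upper bound on $y_0/\rho$.
\item[(ii)] On a given cylinder, $\omega\le d^2a^\#$. Unlike $a^\#$, the quantity $\omega$ does not involve $c_0$, and it allows the entries $a_{id}$ to be merely measurable in $y$. Thus, apart from the necessary change of cylinders, our hypothesis is the weaker one.
\item[(iii)] Since $\omega(a,Q_\rho(z_0))$ is continuous in $z_0$, it suffices to assume \eqref{bmo} for $z_0\in\Omega_T$. For the same reason, the printed hypothesis of \cite{PT} implies that of Theorem \ref{zero}, with $d^2\gamma$ in place of $\gamma$.
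\end{itemize}
\end{remark}

\section{$L_2$-weak solutions and duality}\label{sec3}

\begin{lemma}\label{L2}
Assume only \eqref{elli}. If $\lambda>0$ and $F,\,y^{-1/2}f\in L_2$, then \eqref{eqn} has a unique weak solution in $X_2$, and \eqref{est} holds with $p=2$.
\end{lemma}

\begin{proof}
The form $\int(aDu\cdot D\varphi+\lambda c_0y^{-1}u\varphi)\,dx$ is bounded and coercive on $\sW^1_2$, which is densely embedded in $L_2(\bR^d_+,y^{-1}dx)$. Lions' theorem \cite[Chapter 3]{LM} gives a solution for $t>-n$ with zero initial value. Testing with this solution gives \eqref{est} uniformly in $n$, and we pass to a weak limit. If the data vanish, then $\int y^{-1}u^2\,dx$ is nonincreasing in $t$ and integrable on $(-\infty,T)$, hence zero.
\end{proof}

We now make two normalizations. First, replace $u,F,f$ by $u(z/\lambda)$, $\lambda^{-1}F(z/\lambda)$ and $\lambda^{-1/2}f(z/\lambda)$, and dilate the coefficients likewise. This turns $\lambda$ into $1$ and $\rho_0$ into $\lambda\rho_0$. It preserves the family \eqref{cyl} and the estimates to be proved. So we assume that
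\[
\lambda=1,\qquad \rho_0\ge\lambda_0\ge1.
\]

Second, if $T<\infty$, extend the coefficients evenly across $t=T$, and extend the data by zero. A cylinder $Q_\rho(t_0,x_0)$ that crosses $t=T$ lies in the union of $Q_\rho(T,x_0)$ and its mirror image. Hence \eqref{bmo} persists with $2\gamma$ in place of $\gamma$. Solutions on $\Omega_\infty$ restrict to solutions on $\Omega_T$. We therefore work on $\Omega=\Omega_\infty$, except in the proof of uniqueness.

With $k=y^{-1/2}f$ and $A=|F|+|k|$, the equation reads
\begin{equation}\label{norm}
y^{-1}(u_t+c_0u)-\Div(aDu-F)=y^{-1/2}k.
\end{equation}
Its adjoint is
\begin{equation}\label{adj}
y^{-1}(-u^*_t+c_0u^*)-\Div(a^\top Du^*-F^*)=y^{-1/2}k^*.
\end{equation}
After reversing time, \eqref{adj} has the form \eqref{norm} and satisfies the same hypotheses.

\begin{lemma}\label{pair}
Let $u\in X_p(\Omega)$ solve \eqref{norm} with data in $L_p$, and let $u^*\in X_{p'}(\Omega)$ solve \eqref{adj} with data in $L_{p'}$. Then
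\[
\int_\Omega(F^*\cdot Du+y^{-1/2}k^*u)\,dz=\int_\Omega(F\cdot Du^*+y^{-1/2}ku^*)\,dz.
\]
\end{lemma}

\begin{proof}
Mollify $u$ and $u^*$ in $t$ with the same even kernel. Test each equation with the mollification of the other solution, which is admissible because $C_0^\infty(\Omega)$ is dense in $X_p$ and in $X_{p'}$. The two terms containing time derivatives are equal. Subtract, and remove the mollification.
\end{proof}

\section{Estimates of the solution}\label{sec4}

For $p=2$, Theorem \ref{zero} follows from Lemma \ref{L2} and Hardy's inequality. In this section $p>2$, $A\in L_2\cap L_p$, and $u\in X_2$ solves \eqref{norm}. For $M>0$ put
\[
m(s)=\min\{|s|,M\}^{p-2},\qquad \mu=m(u/y),\qquad U=\mu\,(u/y)^2.
\]
Since $u/y\in L_2$, both $U$ and $\mu A^2$ are integrable. No constant below depends on $M$.

\subsection{The energy inequality}

\begin{lemma}\label{energy}
Let $\bar a:(0,\infty)\to\cA$ be measurable, and let $0\le\zeta\in C_0^\infty(\Omega)$. There is a function $V$ with $N^{-1}\zeta^2U\le V^2\le N\zeta^2U$ such that
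\begin{equation}\label{en}
\begin{split}
\cE&:=\sup_t\int_{\bR^d_+}yV^2\,dx+\int_\Omega\big[(1+y)V^2+y^2|DV|^2\big]\,dz\\
&\le N\int_\Omega\big[|a-\bar a|^2V^2+y^2|\nabla\zeta|^2U+\zeta^2\mu A^2\big]\,dz.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
h(y)=\int_0^y\frac{ds}{\bar a_{dd}(s)},\qquad w=\frac uh.
\]
Then $\nu\le h'\le\nu^{-1}$, so $h$ is comparable to $y$, and $m(w)$ is comparable to $\mu$. Define $g(s)=sm(s)$, $G(s)=\int_0^sg$ and $H(s)=sg(s)-G(s)$. They satisfy
\[
m\le g'\le(p-1)m,\qquad s^2m/p\le G\le s^2m,\qquad 0\le H\le s^2m,\qquad H'=sg'.
\]
Below, $m,g,g',G,H$ are evaluated at $w$. Set
\begin{gather*}
v=\sqrt m\,w,\qquad V=\zeta v,\qquad E=\zeta y\sqrt m\,|Dw|,\\
R=|a-\bar a||V|+y|\nabla\zeta||v|+\zeta\sqrt m\,A.
\end{gather*}
Then $v^2$ is comparable to $U$, and $\int_\Omega R^2\,dz$ is bounded by the right side of \eqref{en}. Since $|Dv|\le\frac p2\sqrt m\,|Dw|$, Hardy's inequality for the compactly supported function $V$ gives, for a.e.\ $t$,
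\begin{equation}\label{hardy}
\int V^2\,dx\le4\int y^2|DV|^2\,dx\le N\int(E^2+R^2)\,dx.
\end{equation}

We test \eqref{norm} with $\varphi=\zeta^2hg$. The function $s\mapsto g(s)$ is Lipschitz, $h$ is independent of $t$, and $\zeta$ has compact support. So this is justified in the usual way by Steklov averages.

Substitute $D_ju=hD_jw+h'w\delta_{jd}$ and use $G+H=wg$. This gives the pointwise identity
\begin{equation}\label{key}
a_{ij}D_ju\,D_i(hg)=h^2g'a_{ij}D_jwD_iw+h'a_{dj}D_j(hG)+h'a_{id}D_i(hH).
\end{equation}
Multiply it by $\zeta^2$. The first term on the right is then at least $\nu^3E^2$. Since
\[
\zeta^2\big(|D(hG)|+|D(hH)|\big)\le N|V|(|V|+E),
\]
replacing $a$ by $\bar a$ in the other two terms costs at most $NR(|V|+E)$. The vector fields $(h'\bar a_{dj})_j$ and $(h'\bar a_{id})_i$ depend only on $y$, and their last components equal $1$. \emph{Both are therefore divergence free.} Integration by parts moves the derivatives onto $\zeta^2$, so
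\[
\Big|\int\zeta^2\big[h'\bar a_{dj}D_j(hG)+h'\bar a_{id}D_i(hH)\big]\,dx\Big|\le N\int y\zeta|D\zeta|v^2\,dx\le N\int R|V|\,dx.
\]

The time derivative contributes
\[
\frac d{dt}\int y^{-1}h^2\zeta^2G\,dx-2\int y^{-1}h^2\zeta\zeta_tG\,dx,
\]
and the last integrand is at most $NR|V|$ in absolute value. The remaining terms are estimated pointwise:
\begin{align*}
y^{-1}c_0u\varphi&\ge\nu^3yV^2,& |hg\,aDu\cdot D(\zeta^2)|&\le NR(E+|V|),\\
|y^{-1/2}k\varphi|&\le NR\sqrt y\,|V|,& |F\cdot D\varphi|&\le NR(E+|V|+R).
\end{align*}
Altogether,
\[
\frac d{dt}\int y^{-1}h^2\zeta^2G\,dx+\nu^3\int(E^2+yV^2)\,dx\le N\int R\big(R+E+|V|+\sqrt y\,|V|\big)\,dx.
\]
By Young's inequality and \eqref{hardy}, the right side is at most
\[
\frac{\nu^3}2\int(E^2+yV^2)\,dx+N\int R^2\,dx.
\]
Integrate in $t$, note that $y^{-1}h^2\zeta^2G\ge\nu^2yV^2/p$, and use \eqref{hardy} once more. This proves \eqref{en}.
\end{proof}

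We draw two consequences. The first needs no regularity of $a$. For $L>0$ let $\sigma=y/(1+y/L)$, so that $\sigma\le\min\{y,L\}$ and $0\le y\sigma'\le\sigma$. Apply \eqref{en} with $\bar a=I$ and $\zeta=\sigma^{\beta/2}\chi_n$, and let $n\to\infty$. Fatou's lemma gives
\begin{equation}\label{crude}
\int_\Omega y\sigma^\beta U\,dz\le N\int_\Omega\sigma^\beta(U+\mu A^2)\,dz\qquad\text{for }\beta=0\text{ and }\beta=\frac{p-2}2.
\end{equation}
The second consequence is the only place in this section where the oscillation of $a$ enters.

\begin{lemma}\label{local}
For each $\delta\in(0,1)$ there is $\gamma_1=\gamma_1(d,\nu,p,\delta)>0$ with the following property. Let $Q=Q_\rho(z_0)$ with $y_0=0$ and $\omega(a,Q)\le\gamma_1$. If $0\le\zeta\in C_0^\infty(Q\cap\{y>\delta\rho\})$, then
\begin{equation}\label{loc}
\int_\Omega\zeta^2U\,dz\le N\int_\Omega\big[y^2|\nabla\zeta|^2U+\zeta^2\mu A^2\big]\,dz,
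\end{equation}
where $N$ does not depend on $\delta$.
\end{lemma}

\begin{proof}
Choose $\bar a$ with values in $\cA$ and $\fint_Q|a-\bar a|\,dz\le2\gamma_1$. Let $V$ and $\cE<\infty$ be as in Lemma \ref{energy}. Since $y>\delta\rho$ on the support of $V$, the Gagliardo--Nirenberg inequality gives
\[
\int_\Omega|V|^{2+4/d}\,dz\le N\Big(\sup_t\int V^2\,dx\Big)^{2/d}\int_\Omega|DV|^2\,dz\le N(\delta\rho)^{-2-2/d}\cE^{1+2/d}.
\]
Also $\int_Q|a-\bar a|^{d+2}\,dz\le N\gamma_1\rho^{d+1}$, because $a-\bar a$ is bounded. By H\"older's inequality,
\[
\int_\Omega|a-\bar a|^2V^2\,dz\le\|a-\bar a\|_{L_{d+2}(Q)}^2\|V\|_{2+4/d}^2\le N\big(\gamma_1\delta^{-d-1}\big)^{2/(d+2)}\cE.
\]
If $\gamma_1\delta^{-d-1}$ is small enough, this term is absorbed by the left side of \eqref{en}.
\end{proof}

\subsection{Proof of Theorem \ref{zero}}
We average \eqref{loc} over the translates and dilates of one cut-off function. For every $\epsilon>0$ there are $\delta\in(0,1)$ and $0\le\psi\in C_0^\infty(Q_1(0)\cap\{y>\delta\})$ with
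\begin{equation}\label{psi}
\int_\Omega y^{-1}\psi^2\,dz=1,\qquad\int_\Omega y|\nabla\psi|^2\,dz\le\epsilon.
\end{equation}
To see this, fix $0\le\psi_0\in C_0^\infty((-1,0)\times B_1)$ not vanishing identically on $\{y=0\}$. Fix also a smooth $\kappa\ge0$ equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. For the function $\psi_0(z)\kappa(y/\delta)$, the first integral in \eqref{psi} tends to infinity as $\delta\to0$, while the second stays bounded. It remains to normalize.

Take $\gamma=\gamma_1(d,\nu,p,\delta)$. Apply \eqref{loc} to $\zeta(z)=\psi((z-z_0)/\rho)$ with $z_0=(z_0',0)$. Integrate over $z_0'\in\bR^d$ and $\rho\in(0,\rho_0)$ against $\rho^{-d-1}dz_0'\,d\rho$. For any $\Phi\ge0$, a change of variables gives
\[
\int_0^{\rho_0}\!\!\int_{\bR^d}\Phi\Big(\frac{z-z_0}\rho\Big)\frac{dz_0'\,d\rho}{\rho^{d+1}}=\int_{y/\rho_0}^\infty\int_{\bR^d}\Phi(\xi,s)\,d\xi\,\frac{ds}s.
\]
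For $\Phi=\psi^2$ this is at most $1$, with equality when $y\le\delta\rho_0$. For $\Phi=y^2|\nabla\psi|^2$ it is at most $\epsilon$. Hence
\[
\int_{\{y\le\delta\rho_0\}}U\,dz\le N\epsilon\int_\Omega U\,dz+N\int_\Omega\mu A^2\,dz.
\]
On the other hand, \eqref{crude} with $\beta=0$ gives
\[
\int_{\{y>\delta\rho_0\}}U\,dz\le\frac N{\delta\rho_0}\int_\Omega(U+\mu A^2)\,dz.
\]
Here $N$ is independent of $\epsilon$ and $\delta$. Choose $\epsilon=1/(4N)$, which fixes $\delta$ and $\gamma$, and then choose $\lambda_0\ge4N/\delta$. Add the two inequalities and absorb $\int_\Omega U\,dz$, which is finite. Since $\mu^{p/(p-2)}\le U$, H\"older's inequality yields
\[
\int_\Omega U\,dz\le N\int_\Omega\mu A^2\,dz\le N\Big(\int_\Omega U\,dz\Big)^{1-2/p}\|A\|_p^2.
\]
Thus $\int_\Omega U\,dz\le N\|A\|_p^p$. Letting $M\to\infty$, we obtain $\|u/y\|_p\le N\|A\|_p$.

It follows that $W=\sqrt\sigma\,|u|/y$ belongs to $L_p$. Let $M\to\infty$ in \eqref{crude} with $\beta=(p-2)/2$, and use $\sigma\le y$:
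\[
\int_\Omega W^p\,dz\le N\int_\Omega W^{p-2}\big[(u/y)^2+A^2\big]\,dz\le N\|W\|_p^{p-2}\|A\|_p^2.
\]
So $\|W\|_p\le N\|A\|_p$. As $L\to\infty$, $W$ increases to $y^{-1/2}|u|$. The theorem is proved. \qed

\section{Estimates of the gradient and proof of the main theorem}\label{sec5}

\subsection{Interior estimates}
Let $P_r(z)=(t-r^2,t)\times B_r(x)$ be the standard parabolic cylinder, and let $P_r=P_r(0)$. The following is the local form of the nondegenerate estimate of Dong and Kim \cite[Theorem 2.2]{DK}. It is recorded in \cite[Lemma 3.4]{DX} for $d\ge2$, with inner cylinder $P_{1/2}$. For $d=1$, add a dummy variable.

\begin{theorem}\label{interior}
Let $p\in[2,\infty)$. There is $\gamma_2=\gamma_2(d,\nu,p)>0$ with the following property. Let $\tilde a:P_2\to\cA$ be measurable, with $\omega(\tilde a,P_r(z))\le\gamma_2$ for all $z\in P_1$ and $r\le1$. Suppose that $\tilde w,\tilde F,\tilde f\in L_p(P_1)$, $D\tilde w\in L_2(P_1)$, and
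\[
\tilde w_t-\Div(\tilde aD\tilde w)=\Div\tilde F+\tilde f\quad\text{weakly in }P_1.
\]
Then $D\tilde w\in L_p(P_{1/4})$ and
\[
\|D\tilde w\|_{L_p(P_{1/4})}\le N\big\||\tilde w|+|\tilde F|+|\tilde f|\big\|_{L_p(P_1)}.
\]
\end{theorem}

\begin{lemma}\label{grad}
Let $p\ge2$, and assume \eqref{bmo} with $\rho_0\ge1$ and $\gamma=\gamma(d,\nu,p)$ small enough. If $u\in X_2$ solves \eqref{norm}, then
\[
\|Du\|_p\le N\big(\|y^{-1}u\|_p+\|y^{-1/2}u\|_p+\|A\|_p\big).
\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite. The function $w=u/y$ satisfies
\[
w_t-\Div(yaDw)=\Div(w\,ae_d-F)+y^{-1/2}k-c_0w.
\]
For $z_0\in\Omega$ put
\[
\ell=\tfrac14\min\{y_0,\sqrt{y_0}\},\qquad\Psi(s,\xi)=(t_0+\ell^2s/y_0,\ x_0+\ell\xi).
\]
On $\Psi(P_2)$ we have $1/2\le y/y_0\le3/2$. So $\tilde a=(ya/y_0)\circ\Psi$ is elliptic with constant $\nu/2$. For $z\in P_1$ and $r\le1$, the set $\Psi(P_r(z))$ lies in $Q_\rho(\Psi(z))$ with $\rho=2r^2\ell^2/y_0<1$, and it fills at least the fraction $2^{-d-1}$ of that cylinder. Hence $\omega(\tilde a,P_r(z))\le2^{d+2}\gamma$.

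For small $\gamma$, Theorem \ref{interior} therefore applies to $\tilde w=w\circ\Psi$, with
\[
\tilde F=\frac\ell{y_0}(w\,ae_d-F)\circ\Psi,\qquad\tilde f=\frac{\ell^2}{y_0}(y^{-1/2}k-c_0w)\circ\Psi.
\]
Multiply the resulting estimate by $y_0/\ell=4\max\{1,\sqrt{y_0}\}$. Using $\ell\le\sqrt{y_0}$ and $Du=yDw+we_d$, we get
\[
\int_{\Psi(P_{1/4})}|Du|^p\,dz\le N\int_{\Psi(P_1)}\big(y^{-1}|u|+y^{-1/2}|u|+A\big)^p\,dz.
\]
In each slab $2^j\le y_0<2^{j+1}$, the lengths $\ell$ and $\ell^2/y_0$ vary by a bounded factor, and $\Psi(P_1)$ meets only that slab and its two neighbors. Taking $z_0$ from a suitable lattice in each slab, we cover $\Omega$ by sets $\Psi(P_{1/4})$ such that the sets $\Psi(P_1)$ have bounded overlap. Summation proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Choose $\gamma$ and $\lambda_0$ so that Theorem \ref{zero} and Lemma \ref{grad} hold with the exponent $\max\{p,p'\}$. They then apply to both \eqref{norm} and \eqref{adj}.

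\medskip\noindent
{\bf Step 1: the estimate.} Let $q\in\{p,p'\}$ and $A\in L_2\cap L_q$. We claim that the solution $u\in X_2$ of \eqref{norm} belongs to $X_q$, and that
\begin{equation}\label{q}
\|Du\|_q+\|y^{-1/2}u\|_q\le N\|A\|_q.
\end{equation}
For $q\ge2$ this follows from Theorem \ref{zero}, Lemma \ref{grad} and \eqref{char}.

Let $q<2$. For $F^*,k^*\in C_0^\infty(\Omega)$, let $u^*\in X_2$ solve \eqref{adj}. Use Lemma \ref{pair} with exponent $2$, and then the case $q'>2$ of the claim for $u^*$:
\[
\Big|\int_\Omega(F^*\cdot Du+y^{-1/2}k^*u)\,dz\Big|\le N\|A\|_q\big(\|F^*\|_{q'}+\|k^*\|_{q'}\big).
\]
This proves \eqref{q}. Since $u\in X_2$, we have $u=\int_0^yD_du$ on almost every vertical line. Hardy's inequality gives $u/y\in L_q$, so $u\in X_q$ by \eqref{char}. By symmetry, the claim also holds for \eqref{adj}.

\medskip\noindent
{\bf Step 2: existence.} Approximate $F$ and $k$ in $L_p$ by functions in $C_0^\infty(\Omega)$. By \eqref{q}, the corresponding solutions form a Cauchy sequence in $X_p$. Their limit is a weak solution satisfying \eqref{est}.

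\medskip\noindent
{\bf Step 3: uniqueness.} Let $u\in X_p(\Omega_T)$ solve \eqref{norm} in $\Omega_T$ with zero data. Take $S<T$ and $k^*\in C_0^\infty(\Omega_S)$, and let $u^*\in X_2(\Omega)$ solve \eqref{adj} with data $(0,k^*)$. Then $u^*\in X_{p'}$ by Step 1. Moreover $u^*=0$ for $t>S$, by the uniqueness part of Lemma \ref{L2} with time reversed.

Let $\theta(t)$ be smooth, equal to $1$ for $t\le S$ and to $0$ for $t\ge S'$, where $S<S'<T$. Then $\theta u\in X_p(\Omega)$ solves \eqref{norm} with data $(0,y^{-1/2}\theta'u)$. By Lemma \ref{pair},
\[
\int_\Omega y^{-1/2}k^*u\,dz=\int_\Omega y^{-1}\theta'uu^*\,dz=0.
\]
As $S$ and $k^*$ are arbitrary, $u=0$. \qed

\appendix
\section{Proof of Proposition \ref{false}}\label{app}

Let $(r,\theta)$ be polar coordinates on $\bR^2$, and let $D^\perp=(D_2,-D_1)$. Following Meyers \cite{Me}, put
\[
b_0=e_r\otimes e_r+\tfrac14e_\theta\otimes e_\theta,\qquad U_0=r^{1/2}\cos\theta,\qquad V_0=\tfrac12r^{1/2}\sin\theta.
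\]
A direct computation gives
\[
b_0DU_0=r^{-1/2}\big(\tfrac12\cos\theta\,e_r-\tfrac14\sin\theta\,e_\theta\big)=D^\perp V_0.
\]
Let $b$ be a smooth convex combination of $b_0$ and $I$, equal to $I$ near the origin and to $b_0$ for $r\ge1$. Its eigenvalues lie in $[1/4,1]$, and $Db$ is bounded.

For $n>2$, take a smooth $\eta$ supported in $\{1\le r\le2n\}$ and equal to $1$ on $\{2\le r\le n\}$, with $r|D\eta|\le C$ for an absolute constant $C$. Define
\[
U_1=\eta U_0,\qquad F_1=U_0\,bD\eta-V_0D^\perp\eta.
\]
Then $bDU_1-F_1=D^\perp(\eta V_0)$ is divergence free. The field $F_1$ is $O(r^{-1/2})$ and is supported in the annuli $\{1\le r\le2\}$ and $\{n\le r\le2n\}$. So $\|F_1\|_{L_4(\bR^2)}$ is bounded independently of $n$. On the other hand, $|DU_0|\ge\frac12r^{-1/2}$ gives
\[
\|DU_1\|_{L_4(\bR^2)}^4\ge\frac\pi8\log\frac n2.
\]
Fix $n$ so large that $\|DU_1\|_{L_4(\bR^2)}>K\|F_1\|_{L_4(\bR^2)}$.

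Next fix $L$ with $\sup|Db|\le\gamma L$, and a nonzero $\tau\in C_0^\infty((-\infty,T))$. For $Y>2nL$, write $\xi=(x-Ye_2)/L$ and set
\[
a=b(\xi),\qquad u=L\tau(t)U_1(\xi),\qquad F=\tau(t)F_1(\xi),\qquad f=\lambda^{-1/2}(u_t+\lambda u).
\]
Then $|Da|\le\gamma$ and $u,F,f\in C_0^\infty(\Omega_T)$. Equation \eqref{eqn} holds because $\Div(aDu-F)=0$. The norms $\|Du\|_4$, $\|F\|_4$ and $\|f\|_4$ do not depend on $Y$, and $\|Du\|_4>K\|F\|_4$. Finally,
\[
\|y^{-1/2}f\|_4\le(Y-2nL)^{-1/2}\|f\|_4\to0\quad\text{as }Y\to\infty.
\]
The proposition follows by taking $Y$ large. \qed

\end{document}
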